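\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ptl}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\lmd}{\lambda}
\newcommand{\sgm}{\sigma}
\newcommand{\es}{\epsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sym}{\operatorname{sb}}
\newcommand{\psp}{\par\vspace{0.3cm}}
\begin{document}

\begin{center}{\Large\bf Holomorphic Solutions of the Equations for\\[2mm]
Singular Vectors and Bott--Samelson Modules}\end{center}
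\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The singular vectors in a Verma module of $sl(n,\C)$ are the weighted polynomial solutions of a system of partial differential equations. Xu proved that the solutions of this system in a space of truncated power series are spanned by $n!$ series $\sgm(1)$. We remove the restriction to that space. For every highest weight, the system has exactly $2^{n(n-1)/2}$ independent holomorphic solutions at a general point. They are given by convergent series and form a Bott--Samelson module over the Cartan subalgebra. For any semisimple Lie algebra and any ordering of its $N$ positive roots, we express the multiplicities of all weights of solutions by Euler characteristics. For an ordering given by a reduced word there are at least $2^N$ solutions, and we determine when equality holds. We also determine which of the series $\sgm(1)$ converge.
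\end{abstract}

\section{Introduction}

Every highest weight module of a semisimple Lie algebra $\g$ is a quotient of a {\it Verma module} $M_\lmd$. The homomorphisms between Verma modules correspond to {\it singular vectors}, the weight vectors killed by all positive root vectors. A Poincar\'e--Birkhoff--Witt basis identifies $M_\lmd$ with the polynomials in $N$ variables, one for each positive root, and the definition of a singular vector becomes a system of linear partial differential equations. In this paper we study all the solutions of that system.

The weights of singular vectors were found by Verma [V] and by Bernstein, Gel'fand and Gel'fand [BGG]. Malikov, Feigin and Fuchs [MFF] wrote singular vectors as products of complex powers of simple root vectors. Xu [Xu] derived the system for $sl(n,\C)$ and realized these powers on a space ${\cal A}_1$ of truncated formal power series. He obtained an action of $S_n$ on ${\cal A}_1$ and proved that the solutions in ${\cal A}_1$ are spanned by $\{\sgm(1)\mid\sgm\in S_n\}$. Xiao [Xi1, Xi2] studied the polynomials among these solutions and extended Xu's theorem to all semisimple Lie algebras.

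These theorems concern only the solutions in ${\cal A}_1$. They do not say how many functions solve the system, what these functions are, or whether the series $\sgm(1)$ define functions at all.

We answer these questions for Xu's system and every weight $\lmd$. Outside an explicit hypersurface, the holomorphic solutions form a space of dimension
$$2^{n(n-1)/2},$$
which exceeds $n!$ for all $n\geq 3$. The space has a basis of convergent series, possibly with logarithms. As a module over the Cartan subalgebra it is a specialization of a Bott--Samelson bimodule in the sense of Soergel [So]. In particular, for regular $\lmd+\rho$, the number of independent solutions of weight $\sgm\cdot\lmd$ is the coefficient of $\sgm$ in
$$(1+(2\,1))\,(1+(3\,1))\,(1+(3\,2))\,(1+(4\,1))\cdots(1+(n\;\,n-1))\in\Z[S_n].\eqno(1.1)$$
In ${\cal A}_1$ this number is always one. We also prove that $\sgm(1)$ converges only when it is a finite sum, and we list these cases. For generic $\lmd$, exactly $2^{n-1}$ of the $n!$ series converge. For such $\lmd$, Xu's formulas still produce all holomorphic solutions, once the complex powers are read as integrals over suitable cycles.

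For any semisimple $\g$, any ordering of the positive roots and any $\lmd$, we express the multiplicities of the weights of holomorphic solutions by Euler characteristics of open subsets of Schubert cells. Suppose that the ordering comes from a reduced word of the longest element, as Xu's does. Then there are at least $2^N$ independent solutions, with equality exactly when the word satisfies a simple condition, which we call {\it quadratic}. The description by convergent series and Bott--Samelson modules holds for all quadratic words. Such words exist if and only if $\g$ has no factor of type $G_2$, $F_4$ or $E_8$. For the other orderings we do not have a closed evaluation of the Euler characteristics.

Several ideas come from other work. Constructing series from an indicial ideal is the method used for hypergeometric systems in [SST]. The polynomials $P_{j,k}$ below are of the kind found by Elek and Lu [EL] in the Poisson bracket of a Schubert cell, and Lemma 2.2 is the counterpart of a result of Lu and Matviichuk [LM] on that bracket; we give a direct proof. The appearance of subwords parallels the degenerations of Knutson [K] and of Knutson and Zinn-Justin [KZ]. Formulas for the rank of a Fourier transform are due to Brylinski [Br] and to Ito and Takeuchi [IT].

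In Section 2, we put the system in a triangular form and solve it in a space of logarithmic series. In Section 3, we prove the main theorem. In Section 4, we decide when quadratic words exist. In Section 5, we return to the series $\sgm(1)$.

\section{Differential Equations and Series Solutions}

In this section we replace the system by an equivalent one with triangular leading terms, and then construct $2^N$ series solutions.

Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex semisimple Lie algebra, with simple roots $\al_i$, simple reflections $s_i$, Weyl group $W$ and a nondegenerate invariant form $(\cdot,\cdot)$. Let $\rho$ be half the sum of the positive roots and $w\cdot\lmd=w(\lmd+\rho)-\rho$. The set $\N$ contains $0$. Fix an ordering $\be_1,\dots,\be_N$ of the positive roots, and root vectors $E_k,F_k$ of weights $\be_k,-\be_k$ with $(E_k,F_k)=1$. Then $H_k=[E_k,F_k]$ satisfies $\mu(H_k)=(\mu,\be_k)$ for $\mu\in\h^*$. We identify $M_\lmd$ with $\C[x]=\C[x_1,\dots,x_N]$ by
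$$F_1^{m_1}\cdots F_N^{m_N}v_\lmd=x^m\qquad(m\in\N^N).\eqno(2.1)$$
Write $\ptl_k=\ptl/\ptl x_k$ and $\theta_k=x_k\ptl_k$.

With new variables $t_1,\dots,t_N$, set
$$u_k=e^{t_1F_1}\cdots e^{t_kF_k},\quad u=u_N,\quad X_k=\Ad(u_{k-1})F_k,\quad Z_k=\Ad(u_{k-1})E_k.\eqno(2.2)$$
As formal series in $t$, we have $uv_\lmd=e^{x\cdot t}$ and $X_kuv_\lmd=x_ke^{x\cdot t}$. Since $X_k-F_k$ involves only roots of greater height, the $X_k$ form a $\C[t]$-basis of $\n_-[t]$. So each $Y\in\g[t]$ is uniquely $\sum_ja_j^YX_j+\Ad(u)Y'$ with $Y'\in(\h+\n_+)[t]$. Extending $\lmd$ by zero on $\n_+$, we get
$$Ye^{x\cdot t}=\sym(Y)e^{x\cdot t},\qquad \sym(Y)=\sum_ja^Y_j(t)x_j+\lmd(Y').\eqno(2.3)$$
Thus $Y\in\g$ acts as the differential operator with {\it symbol} $\sym(Y)$: one writes $t$ to the right of $x$ and replaces it by $\ptl$. Let $d_k$ be the operator of $E_k$. The {\it system for singular vectors} is
$$d_k(z)=0\qquad\mbox{for }k=1,\dots,N.\eqno(2.4)$$
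The equations of the simple roots imply the others. For $sl(n,\C)$ with the matrix units ordered as $E_{2,1},E_{3,1},E_{3,2},E_{4,1},\dots$, this is the system (2.27) of [Xu]. An element $h\in\h$ acts on solutions by
$$\zeta_h=\lmd(h)-\sum_k\be_k(h)\theta_k.\eqno(2.5)$$

In the rest of this section, the ordering comes from a reduced word $(i_1,\dots,i_N)$ of the longest element $w_\circ$:
$$\be_k=w_{k-1}\al_{i_k},\qquad w_k=s_{i_1}\cdots s_{i_k},\qquad w_0=1.\eqno(2.6)$$
The vectors $F_1,\dots,F_k,E_{k+1},\dots,E_N$ span the subalgebra $\n_k=w_k\n_+$, which is orthogonal to $\h+\n_k$. Let $\varphi_k(\be)$ be the sum of the coefficients of $w_{k-1}^{-1}\be$ at the simple roots other than $\al_{i_k}$. This linear function satisfies
$$\varphi_k(\be_j)<0\ \ (j<k),\qquad\varphi_k(\be_k)=0,\qquad\varphi_k(\be_j)>0\ \ (j>k).\eqno(2.7)$$
For $j<k$ we define
$$P_{j,k}(t)=(Z_j,Z_k)=\bigl(E_j,\;e^{t_{j+1}\ad F_{j+1}}\cdots e^{t_{k-1}\ad F_{k-1}}E_k\bigr).\eqno(2.8)$$
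The two expressions agree because $Z_j-\Ad(u_j)E_j\in(\h+\n_{k-1})[t]$. We also set
$$I_k=\theta_k\Bigl((\lmd+\rho,\be_k)-\tfrac12(\be_k,\be_k)\theta_k-\sum_{j>k}(\be_j,\be_k)\theta_j\Bigr).\eqno(2.9)$$
\psp

{\bf Proposition 2.1}. {\it There are operators $D_1,\dots,D_N$ that span the same left $\C[\ptl]$-module as $d_1,\dots,d_N$ and satisfy}
$$L_k:=x_kD_k=I_k+\sum_{j>k}x_kx_jP_{k,j}(\ptl)-\sum_{j<k}x_jx_kP_{j,k}(\ptl).\eqno(2.10)$$

{\it Proof}. First,
$$(Z_k,X_j)=\delta_{j,k}.\eqno(2.11)$$
For $j<k$, both vectors lie in $\n_{k-1}[t]$. The case $j=k$ is clear. For $j>k$, the function $\varphi_k$ is negative on all weights of $\Ad(u_{k-1}^{-1})X_j$.

Let $Y_k=\sum_lp_{k,l}(t)E_l$ be the $\n_+$-component of $Z_k$. By (2.11), $p_{k,l}=(Z_k,F_l)=a_k^{F_l}$, so the matrix $(p_{k,l})$ is invertible over $\C[t]$. Put $D_k=\sum_lp_{k,l}(\ptl)d_l$ and $\xi_Y=\sum_ja_j^Y\ptl/\ptl t_j$. The symbol of $D_k$ is
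$$\sym(Z_k)-\sym(Z_k-Y_k)+\sum_l\xi_{E_l}\xi_{F_l}(t_k).\eqno(2.12)$$
We compute the three terms from right to left.

In $M_0$ we have $\sum_lF_lE_le^{x\cdot t}=\sum_l\xi_{E_l}\xi_{F_l}e^{x\cdot t}$. The Casimir element vanishes on $M_0$, so $\sum_lF_lE_l$ acts on the weight $-\be$ as $(\rho,\be)-\frac12(\be,\be)$. Comparing coefficients of $x_k$, the third term is $((\rho,\be_k)-\frac12(\be_k,\be_k))t_k$.

Since $Z_k\in\n_{k-1}[t]$, the vector $Z_k-Y_k$ is a combination of $F_1,\dots,F_{k-1}$, hence of $X_1,\dots,X_{k-1}$. For $j<k$ this gives $(Y_k,Z_j)=(Z_k,Z_j-Y_j)=0$. So the coefficient of $X_j$ in $Z_k-Y_k$ is $P_{j,k}$ by (2.11), and $\sym(Z_k-Y_k)=\sum_{j<k}P_{j,k}x_j$.

Finally, $Z_k=\Ad(u_k)(E_k+t_kH_k-\frac12(\be_k,\be_k)t_k^2F_k)$, where
$$\sym(\Ad(u_k)F_k)=x_k,\qquad\sym(\Ad(u_k)H_k)=(\lmd,\be_k)-\sum_{j>k}(\be_j,\be_k)x_jt_j.$$
The vector $\Ad(u^{-1}u_k)E_k$ lies in the subalgebra spanned by $E_1,\dots,E_k,F_{k+1},\dots,F_N$. Hence $\Ad(u_k)E_k=\sum_{j>k}c_jX_j+\Ad(u)Y'$, with $Y'$ a combination of $E_1,\dots,E_k$. For $j>k$, the function $\varphi_j$ is negative on the weights of $Y'$ and nonpositive on those of $\Ad(u^{-1})Z_j$. Thus $(\Ad(u)Y',Z_j)=0$, and $c_j=P_{k,j}$ by (2.8) and (2.11). Adding the terms and using $x_k^2\ptl_k^2+x_k\ptl_k=\theta_k^2$, we obtain (2.10). $\quad\Box$
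\psp

Suppose that the letter at position $p$ occurs again, the next time at position $p^+$. We call the part of the word strictly between $p$ and $p^+$ an {\it $i_p$-gap}. With $\es_k$ the standard basis of $\Z^N$, set
$$\kappa_p=-\sum_{p<l<p^+}\la\al_{i_p},\al_{i_l}^\vee\ra,\qquad
\gm_p=\es_p+\es_{p^+}+\sum_{p<l<p^+}\la\al_{i_p},\al_{i_l}^\vee\ra\es_l,\qquad q_p=x^{\gm_p}.\eqno(2.13)$$
We call $\kappa_p$ the {\it load} of the gap. The word is {\it quadratic} if every gap has load at most $2$. The $\gm_p$ are linearly independent. Let $\Gamma=\sum_p\N\gm_p$.
\psp

{\bf Lemma 2.2}. {\it Each $c\in\Gamma$ satisfies $\sum_kc_k\be_k=0$. If $t^m$ occurs in $P_{j,k}$, then $\es_j+\es_k-m\in\Gamma\setminus\{0\}$. The monomial $t^m$ with $\es_p+\es_{p^+}-m=\gm_p$ does occur in $P_{p,p^+}$.}

{\it Proof}. For $c\in\Z^N$ with $\sum c_k\be_k=0$, put $\mu_l=w_l^{-1}\sum_{r>l}c_r\be_r$. Then
$$\mu_0=\mu_N=0,\qquad\mu_{l-1}=s_{i_l}\mu_l+c_l\al_{i_l}.\eqno(2.14)$$
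Conversely, (2.14) implies $\sum c_k\be_k=0$. The sequence equal to $\al_{i_p}$ for $p\leq l<p^+$ and to zero elsewhere satisfies (2.14) with $c=\gm_p$. This proves the first statement. In any solution of (2.14), the coefficient of $\al_i$ changes only at the letter $i$. Hence $\mu_l=\sum_{p\leq l<p^+}n_p\al_{i_p}$ for some integers $n_p$, and $c=\sum n_p\gm_p$.

Let $t^m$ occur in $P_{j,k}$, and take $c=\es_j+\es_k-m$, which is nonzero. Put $V_{k-1}=E_k$ and $V_{l-1}=(\ad F_l)^{m_l}V_l$ for $j<l<k$. By (2.8), $V_j$ is a nonzero multiple of $F_j$. We show $V_l\in\n_l$ by descending induction. If $V_l\in\n_l$, then $V_{l-1}\in\n_l$. So $V_{l-1}\in\n_{l-1}$ unless it is a multiple of $F_l$. In that case $\varphi_j$ would be negative on the weight of $V_j$, which is false. Now $V_l$ has weight $w_l\mu_l$. Thus $\mu_l$ is a positive root for $j\leq l<k$, and it is zero for all other $l$. Therefore all $n_p\geq0$.

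For the last statement, recall that $F_l$ has weight $w_l\al_{i_l}$. If $V_l\neq0$ has weight $w_l\al_{i_p}$ and $m_l=-\la\al_{i_p},\al_{i_l}^\vee\ra$, then $V_{l-1}$ is nonzero of weight $w_{l-1}\al_{i_p}$, the other end of a root string. Starting from $E_{p^+}$, we reach a nonzero vector of weight $-\be_p$. $\quad\Box$
\psp

The entries of $\gm_p$ sum to $2-\kappa_p$. So the lemma shows that {\it all $D_k$ have order two if and only if the word is quadratic}.

Next we examine the leading terms. Define
$$\cB_\lmd=\C[\theta_1,\dots,\theta_N]/(I_1,\dots,I_N),\eqno(2.15)$$
an $\h$-module through (2.5). Up to a constant, $I_k$ is a monic quadratic in $\theta_k$ over $\C[\theta_{k+1},\dots,\theta_N]$. Hence $I_N,\dots,I_1$ is a regular sequence, and so is the sequence of its quadratic parts. The monomials $\theta^S=\prod_{k\in S}\theta_k$, for $S\subset\{1,\dots,N\}$, form a basis of $\cB_\lmd$. Being a complete intersection, $\cB_\lmd$ is isomorphic to its dual module. Its composition factors are the evaluations at the points $a(S)$ defined by descending induction:
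$$a_k(S)=\Bigl\la\lmd+\rho-\sum_{j>k}a_j(S)\be_j,\;\be_k^\vee\Bigr\ra\ \ (k\in S),\qquad a_k(S)=0\ \ (k\notin S).\eqno(2.16)$$
For $S=\{k_1<\cdots<k_r\}$, the factor has weight $w_S\cdot\lmd$, where $w_S=s_{\be_{k_1}}\cdots s_{\be_{k_r}}$. We write
$$m_w=\#\{S\mid w_S=w\}.\eqno(2.17)$$

Put $\nu_k=\lmd+\rho-\sum_{j>k}\theta_j\be_j$. Then $2I_k=(\nu_k,\nu_k)-(\nu_{k-1},\nu_{k-1})$. So the relations say that the invariants of $s_{i_k}$ agree at $w_{k-1}^{-1}\nu_{k-1}$ and $w_k^{-1}\nu_k$. With $K=\C[\h^*]$, this identifies $\cB_\lmd$ with the {\it Bott--Samelson module}
$$K\otimes_{K^{s_{i_1}}}K\otimes_{K^{s_{i_2}}}\cdots\otimes_{K^{s_{i_N}}}\C_{w_\circ(\lmd+\rho)},$$
on which $h$ acts as $h-\rho(h)$ in the first factor.

We grade differential operators by $\deg x_k=\es_k=-\deg\ptl_k$. Let $R=\bigoplus_{c\in\Gamma}x^c\C[\theta]$, and let $\m\subset\C[q]$ be the ideal generated by the $q_p$. Then $\m R$ is a two-sided ideal of the algebra $R$. By Lemma 2.2, $L_k\in I_k+\m R$ and the $\zeta_h$ are central in $R$.
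\psp

{\bf Lemma 2.3}. {\it For all $j,k$ we have $[L_j,L_k]=\sum_lC_lL_l$ with $C_l\in\m R$.}

{\it Proof}. The $d_l$ span a Lie algebra and have degree at most one in $x$, so their left $\C[\ptl]$-span is closed under brackets. Hence $[D_j,D_k]=\sum_lc_lD_l$ with $c_l\in\C[\ptl]$. The leading terms $x_l^{-1}I_l$ of the $D_l$ are independent over $\C[\ptl]$, since the coefficients of $x_1,\dots,x_N$ in their symbols form a triangular matrix with nonzero diagonal.

We claim that all degrees of $c_l$ lie in $\es_l-\es_j-\es_k+\Gamma$. Otherwise, consider the $\delta\notin-\es_j-\es_k+\Gamma$ such that some $c_l$ has a component of degree $\delta+\es_l$. Choose one that is minimal for the order defined by $\Gamma$. The component of degree $\delta$ of $[D_j,D_k]$ is zero, and this gives a nontrivial relation among the $x_l^{-1}I_l$, a contradiction.

It follows that $[L_j,L_k]=\sum_lC_lL_l$ with
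$$C_l=x_jx_kc_lx_l^{-1}+\delta_{l,k}[L_j,x_k]x_k^{-1}-\delta_{l,j}[L_k,x_j]x_j^{-1}\in R.$$
The component $C_l^0\in\C[\theta]$ of degree zero has order at most one, and $\sum_lC_l^0I_l=[I_j,I_k]=0$. A regular sequence of quadratic forms has no nonzero syzygy with coefficients of degree less than two. So all $C_l^0=0$. $\quad\Box$
\psp

{\bf Lemma 2.4}. {\it Let $J=\sum_kRL_k$. The $R$-module $Q=\varprojlim R/(J+\m^dR)$ is free over $\C[[q]]$ with basis $\{\theta^S\}$.}

{\it Proof}. Suppose that $r_k\in\m^dR$ and $\sum r_kL_k\in\m^{d+1}R$. Modulo $\m^{d+1}R$, the $r_k$ form a syzygy of the regular sequence $(I_k)$, hence a combination of Koszul syzygies. By Lemma 2.3 these lift to relations $L_jL_k-L_kL_j-\sum C_lL_l=0$. Subtracting multiples of these relations, we can arrange $r_k\in\m^{d+1}R$ without changing the sum. Thus $J\cap\m^dR=\m^dJ$ for all $d$, and the associated graded module of $Q$ is $\C[q]\otimes\cB_\lmd$. $\quad\Box$
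\psp

We now solve the system in the commutative algebra of logarithmic series
$$\cF=\sum_{a\in\C^N}x^a\,\C[[q]]\,[\log x_1,\dots,\log x_N].\eqno(2.18)$$

{\bf Theorem 2.5}. {\it For every reduced word and every $\lmd$, the solutions of (2.4) in $\cF$ form an $\h$-module isomorphic to $\cB_\lmd$. For a basis $\{z_i\}$ of these solutions, the matrix $(\theta^Sz_i)$ is invertible over $\cF$. If $a(S)-a(S')\notin\Gamma$ whenever $S\neq S'$, there is a basis of the form $z_S=x^{a(S)}f_S(q)$ with $f_S(0)=1$.}

{\it Proof}. In $Q$, write $\theta_k\theta^S=\sum_{S'}A_k(q)_{S,S'}\theta^{S'}$. The Taylor coefficients of $A_k$ are found by repeated division by the $I_l$, so they are polynomials in $\lmd$. A solution $z\in\cF$ is the same as a $\C[[q]]$-linear homomorphism of $R$-modules $Q\to\cF$ with $1\mapsto z$. Thus $z\mapsto y=(\theta^Sz)_S$ identifies (2.4) with
$$\theta_ky=A_k(q)y\qquad\mbox{for }k=1,\dots,N.\eqno(2.19)$$

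The commuting operators $\theta_k$ act on the finite-dimensional spaces $Q/\m^dQ$. Lift a basis of generalized eigenvectors of $\cB_\lmd$ to elements $b_i\in Q$ that are generalized eigenvectors in all these quotients, with joint eigenvalues $a^i\in\C^N$. They form a $\C[[q]]$-basis, and $x^cb_j$ has eigenvalue $a^j+c$. Hence
$$\theta_kb_i=\sum_{j:\;a^i-a^j\in\Gamma}n^k_{i,j}\,x^{a^i-a^j}b_j,\qquad n^k_{i,j}\in\C.\eqno(2.20)$$
In the basis $x^{-a^i}b_i$ the system has constant matrices $N_k$, which commute because the $\theta_k$ do. Writing $\theta^S=\sum_iG(q)_{S,i}b_i$, we see that
$$\Psi=G(q)\,{\rm diag}(x^{a^i})\exp\Bigl(\sum_kN_k\log x_k\Bigr)\eqno(2.21)$$
is an invertible matrix solution of (2.19). Its columns span all solutions, since only constants are killed by every $\theta_k$. Under the last hypothesis of the theorem, $\cB_\lmd$ is a product of copies of $\C$. Lifting its idempotents gives $\theta_kb_i=a^i_kb_i$ and the solutions $z_S$.

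It remains to find the $\h$-module. Let $T(q)$ be the tuple of matrices $(\lmd+\rho)(h)-\sum_k\be_k(h)A_k(q)$, with $h$ in a basis of $\h$. These represent the $\C[[q]]$-linear operators $\zeta_h+\rho(h)$ on $Q$. The tuple $T(0)$ describes $\cB_\lmd^*\cong\cB_\lmd$, while the constant tuple $T'=\Psi^{-1}T(q)\Psi$ describes the solution space. Let $O$ and $O'$ be the orbits of $T(0)$ and $T'$ under simultaneous conjugation. The equations of $\overline{O'}$ hold for $T(q)=\Psi T'\Psi^{-1}$, hence for $T(0)$. So $O\subset\overline{O'}$.

Now replace $\lmd+\rho$ by $s(\lmd+\rho)$ with $s\neq0$, and let $T_s(q)$ be $s^{-1}$ times the resulting tuple. Since (2.9) is homogeneous in $(\lmd+\rho,\theta)$, we have $T_s(0)\in O$, and the exponents become $s\,a(S)$. For all but countably many $s$, no two of them differ by a nonzero element of $\Gamma$. Then (2.20) has constant coefficients, so $T_s(q)$ is conjugate to $T_s(0)$ over $\C[[q]]$ and satisfies the equations of $\overline O$. The Taylor coefficients of $T_s(q)$ are Laurent polynomials in $s$, so these equations also hold at $s=1$. Thus $O'\subset\overline O$. Orbits with the same closure coincide. $\quad\Box$

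\section{Completeness}

In this section we determine the holomorphic solutions. The ordering of the roots is again arbitrary. Let $G$ be the simply connected group of $\g$ and $B$ the Borel subgroup with Lie algebra $\h+\n_+$. The map $t\mapsto u(t)B$ identifies $\C^N$ with an open subset of $G/B$. For $w\in W$ and a general affine hyperplane $\Pi\subset\C^N$, put
$$\Omega_w=\{t\in\C^N\mid u(t)\in BwB\},\qquad r_w=(-1)^{\ell(w)}\chi(\Omega_w\setminus\Pi),\eqno(3.1)$$
where $\chi$ is the Euler characteristic. For a quadratic word, let $\Delta(x)$ be the resultant of the principal symbols of $D_1,\dots,D_N$. These are $N$ quadratic forms in $t$, and they do not depend on $\lmd$.
\psp

{\bf Theorem 3.1}. {\it Let $\lmd$ be any weight, and let $\cS_\lmd$ be the space of germs of holomorphic solutions of (2.4) at a general point.}

(1) {\it The space $\cS_\lmd$ has dimension $\sum_{w\in W}r_w$. Its generalized weight space of weight $\mu$ has dimension $\sum_{w\cdot\lmd=\mu}r_w$.}

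(2) {\it If the ordering comes from a reduced word, then $\dim\cS_\lmd\geq2^N$. Equality holds if and only if the word is quadratic.}

(3) {\it For a quadratic word, $\Delta\neq0$ and $r_w=m_w$ for all $w$. At every point where $\Delta$ does not vanish, the holomorphic solutions form an $\h$-module isomorphic to $\cB_\lmd$. The series of Theorem 2.5 converge for small $q$, and their analytic continuations are all these solutions.}

{\it Proof}. We use standard facts on holonomic modules from [HTT] and [SST]. Let $\D$ be the Weyl algebra in $x,\ptl$ and
$$\cP_\lmd=\D\Big/\sum_k\D d_k.\eqno(3.2)$$
The {\it rank} of a $\D$-module $\cP$ is the dimension of $\C(x)\otimes_{\C[x]}\cP$. Near a general point, a holonomic module is a vector bundle of this rank with a flat connection, and its holomorphic solutions form the dual of the fibre. For $\cP_\lmd$, the action of $h$ on solutions is dual to right multiplication by $\zeta_h$.

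We also view $\D$ as the Weyl algebra in $t$, through the Fourier transform
$$t_k=\ptl_k,\qquad\ptl/\ptl t_k=-x_k.\eqno(3.3)$$
We need the following form of the rank formula (cf. [Br], [IT]).
\psp

{\bf Claim}. {\it Let $\cP$ be regular holonomic in the variables $t$, and let $\chi_\cP(t)$ be the Euler characteristic of the stalk of its perverse de Rham complex. Then the rank of $\cP$ is the Euler integral $\int_{\C^N\setminus\Pi}\chi_\cP\,d\chi$.}
\psp

For general $x^0$, the rank is the Euler characteristic of the Koszul complex of the $x_k-x_k^0$ on $\cP$. By (3.3) this is the algebraic de Rham complex of $\cP\otimes e^{x^0\cdot t}$. The direct image of $\cP$ under $y=x^0\cdot t$ is a regular holonomic complex on the line. Twisting a regular module on the line by $e^y$ raises its irregularity at infinity from zero to its generic rank. By Deligne's index formula [D], this subtracts the Euler characteristic of a general stalk from the global Euler characteristic. By regularity, the global one is $\int_{\C^N}\chi_\cP\,d\chi$, and that of a general stalk is the integral over a general fibre of $y$. This proves the Claim.

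{\it Proof of (1)}. By (2.3) and (3.3), $Y\in\g$ acts as the formal adjoint of $\xi_Y+\lmd(Y')$. Thus $\D$ is the algebra of sections over $\C^N$ of a homogeneous sheaf ${\cal D}$ of twisted differential operators on $G/B$, and $M_\lmd$ is the module of delta functions at the base point. We recall two facts of localization theory ([BB], [Mi]).

First, ${\cal D}/{\cal D}\n_+$ is equivariant under $\exp\n_+$, so it is holonomic and each composition factor embeds in the standard module of a Schubert cell. Over $\C^N$, that module is the direct image from $\Omega_w$ of a rank one connection generated by a product of complex powers of generalized minors. So $\cP_\lmd$ is regular holonomic in $t$.

Second, call $\lmd$ {\it generic} if $\la\lmd,\be^\vee\ra\notin\Z$ for all roots $\be$. Then the standard module of $BwB/B$ is simple and is the localization of $M_{w\cdot\lmd}$. In this case the quotient of $U(\g)/U(\g)\n_+$ by the central character of $M_\lmd$ is $\bigoplus_wM_{w\cdot\lmd}$, so
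$$\cP_\lmd=\bigoplus_{w\in W}\cP^w,\qquad\cP^w=\D\otimes_{U(\g)}M_{w\cdot\lmd}\ \mbox{ simple}.\eqno(3.4)$$
The solutions of $\cP^w$ are the solutions of (2.4) of weight $w\cdot\lmd$. The function $\chi_{\cP^w}$ equals $(-1)^{\ell(w)}$ on $\Omega_w$ and zero elsewhere. So the Claim proves (1) for generic $\lmd$.

For arbitrary $\lmd$, filter $\D$ by the degree in $x$. The leading symbols of the $d_k$ do not depend on $\lmd$. They define the union of the conormal bundles of the $\Omega_w$, which has dimension $N$, so they form a regular sequence. Their Koszul syzygies lift because the $d_k$ span a Lie algebra. Hence they generate the associated graded ideal, and ${\rm gr}\,\cP_\lmd$ does not depend on $\lmd$. By Kashiwara's index theorem, neither does $\chi_{\cP_\lmd}$. The Claim shows that the rank is always $r=\sum r_w$.

To find the weights, replace $\lmd$ by $\lmd+s\rho$ with $s$ an indeterminate. The same filtration shows that the resulting module has no $s$-torsion. Tensor it with the discrete valuation ring $\C[x,s]_{(s)}$. The special fibre has dimension $r$. So has the generic fibre, since a Gr\"obner basis over $\C(x,s)$ specializes at all but finitely many values of $s$. A torsion-free module over a discrete valuation ring whose two fibres have the same finite dimension is free. The characteristic polynomial of $\zeta_h$ on this free module is $\prod_w\bigl(X-(w\cdot(\lmd+s\rho))(h)\bigr)^{r_w}$, because this is true for all but countably many values of $s$. Setting $s=0$ proves (1).

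{\it Proof of (2) and (3)}. The matrix $(\theta^Sz_i)$ of Theorem 2.5 is invertible, so the $\theta^S$ are independent in $\C(x)\otimes\cP_\lmd$. Hence $r\geq2^N$.

Let the word be quadratic. In the variables $x_jt_j$, the principal symbols of the $L_k$ are quadratic forms with coefficients in $\C[q]$. At $q=0$ they are the quadratic parts of the $I_k$, which have no common nonzero root. Hence $\Delta\neq0$, and B\'ezout's theorem gives $r\leq2^N$. Over $\{\Delta\neq0\}$ the characteristic variety lies in the zero section, so $\cP_\lmd$ is a vector bundle with a flat connection on this connected set.

Next we show, for any word, that $r=2^N$ forces all solutions in $\cF$ to converge. The $\theta^S$ are then a basis of $\C(x)\otimes\cP_\lmd$. So there is a nonzero polynomial $f(x)$ such that each $fA_k$ is a polynomial matrix. Keep only the terms with exponents in one coset of $\Z\Gamma$ on which $f$ is nonzero. This shows that the entries of $A_k$ are rational functions of $q$. Being also power series, they converge near $q=0$. Let $\vartheta$ be a linear combination of the $\theta_k$ with $\vartheta(q_p)=q_p$ for all $p$. By (2.20), the matrix $G(q)$ satisfies $\vartheta G=AG-GM$, with $A$ convergent and $M$ polynomial. Its homogeneous components therefore satisfy
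$$dG_d-A^{(0)}G_d+G_dM^{(0)}=\sum_{e\geq1}(A^{(e)}G_{d-e}-G_{d-e}M^{(e)}),$$
where $A^{(e)},M^{(e)}$ are the components of degree $e$. For large $d$ we get $\|G_d\|\leq\sum_{e\geq1}C^e\|G_{d-e}\|$ with a constant $C$, so $G(q)$ converges. Then (2.21) is a fundamental matrix of holomorphic solutions for small $q$. With Theorem 2.5 and analytic continuation, this proves (3). The equality $r_w=m_w$ follows by comparing weights for generic $\lmd$.

Finally, suppose that some gap has load $\kappa_p\geq3$. By (1), it suffices to find one $\lmd$ with a divergent solution. Outside countably many hyperplanes, $\lmd$ satisfies the last hypothesis of Theorem 2.5, and $a=a(\{1,\dots,N\})$ has no integer entry. Let $c_d$ be the coefficient of $x^aq_p^d$ in the solution with exponent $a$, and put $m=\es_p+\es_{p^+}-\gm_p$. By Lemma 2.2, the equation $L_pz=0$ gives
$$I_p(a+d\gm_p)\,c_d=C\,c_{d-1}\prod_{p<l<p^+}\ \prod_{i=0}^{m_l-1}\bigl(a_l-(d-1)m_l-i\bigr),\qquad C\neq0.\eqno(3.5)$$
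The product never vanishes and has degree $\kappa_p\geq3$ in $d$, while $I_p$ has degree two. Since $c_0=1$, all $c_d$ are nonzero and $|c_d/c_{d-1}|\to\infty$. Hence $r>2^N$. $\quad\Box$
\psp

Xu's ordering comes from the word $(1;\,2,1;\,\dots;\,n-1,\dots,1)$, which is quadratic. In his variables $x_{i,j}$, with the convention $x_{i,i}=1$, the $q_p$ are
$$\frac{x_{i,j}\,x_{i+1,j+1}}{x_{i,j+1}\,x_{i+1,j}}\qquad\mbox{for }1\leq j<i<n.\eqno(3.6)$$

{\bf Corollary 3.2}. {\it For every $\lmd$, Xu's system for $sl(n,\C)$ has exactly $2^{n(n-1)/2}$ independent holomorphic solutions at each point where $\Delta\neq0$. They are continuations of convergent logarithmic series in the variables (3.6), and they form the $\h$-module $\cB_\lmd$. The generalized weight $\mu$ has multiplicity $\sum_{\sgm\cdot\lmd=\mu}m_\sgm$, where $m_\sgm$ is the coefficient of $\sgm$ in (1.1).}
\psp

For example, let $n=3$, let $\lmd$ be generic and put $l_i=\la\lmd+\rho,\al_i^\vee\ra$. The eight solutions are
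$$x_{2,1}^a\,x_{3,1}^b\,x_{3,2}^c\;{}_1F_1\Bigl(-b;\,1+l_1-b+c;\,-\frac{x_{2,1}x_{3,2}}{x_{3,1}}\Bigr),$$
where $c\in\{0,l_2\}$, $b\in\{0,l_1+l_2-c\}$ and $a\in\{0,l_1-b+c\}$.

\section{Quadratic Words}

In this section we find the Lie algebras for which the bound $2^N$ is attained.
\psp

{\bf Theorem 4.1}. {\it The element $w_\circ$ has a quadratic reduced word if and only if $\g$ has no simple factor of type $G_2$, $F_4$ or $E_8$.}

{\it Proof}. We may assume that $\g$ is simple, with highest root $\tilde\al$. We number the simple roots as in [Bo].

Suppose that $\g$ is not of the three listed types. By induction on the rank, we construct a quadratic word in which, for each $i$, the letters after the last $i$ contribute at most $1$ to the load of an $i$-gap. Choose $j$ such that $\al_j$ has coefficient $1$ in $\tilde\al$, and let $\varpi$ be the $j$th fundamental coweight. Concatenate the words already constructed for the components of the diagram without $j$, and extend the result to a reduced word of $w_\circ$. At the new positions $\la\be_l,\varpi\ra=1$, so $w_l^{-1}\varpi=w_{l-1}^{-1}\varpi-\al_{i_l}^\vee$. Thus, along the new part, $\la\al_i,w_l^{-1}\varpi\ra$ grows at each letter other than $i$ by the contribution of that letter to the load. This number starts at $0$ if $i\neq j$. It is $1$ just before an $i$, is $-1$ just after it, and is nonpositive at the end. So the new letters contribute $1$ before the first new $i$ (for $i\neq j$), $2$ between consecutive new $i$'s, and at most $1$ after the last. If there is no new $i$, they contribute $0$. This completes the induction.

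In type $G_2$, a gap of the long simple root has load $3$. For the other two types, suppose that a quadratic word exists. The roots $w_l^{-1}\tilde\al$ decrease from $\tilde\al$ to $-\tilde\al$. Call a letter {\it effective} if the root changes there. Reversing the word preserves loads and effective letters.

In type $F_4$, the first effective letters are $1,2,3$ and the last are $3,2,1$. So the word has the subword $1,2,3,4,3,2,1$. The $3$-gap containing this $4$ contains at most one $2$. Its two ends lie in $2$-gaps, and a letter $3$ contributes $2$ to the load of a $2$-gap. These two $2$-gaps are therefore distinct and adjacent, and contain no $1$. Hence some $1$-gap contains three $2$'s, a contradiction.

In type $E_8$ there are at least eleven effective $4$'s, since $\al_4$ has coefficient $6$ in $\tilde\al$. The first effective letters are $8,7,6,5,4$. Continuing down from $\tilde\al$, one finds an effective $2$ and an effective $3$ before the second effective $4$. One also finds another effective $3$, preceded by an effective $1$, between the second and the third effective $4$. Take the $4$-gap just before the one containing this last $3$, and the analogous $4$-gap at the other end. We call the sequence of $4$-gaps from the former to the latter the {\it run}. It has at least $2+6+2=10$ members.

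Let $(j_1,\dots,j_m)$ be one of the arms $(2)$, $(3,1)$, $(5,6,7,8)$ of the diagram, and put $j_0=4$. We show:

\begin{quote}
$(*)$ Between two members of the run that lack $j_1$, there is a member containing $j_1$ twice, or there are at least $m$ members containing $j_1$.
\end{quote}

Let $g_0$ and a later member $g_0'$ lack $j_1$, and let each of the $L$ members between them contain $j_1$ exactly once. We must prove $L\geq m$. Inductively, let $g_r,g_r'$ be the $j_r$-gaps containing $g_{r-1},g_{r-1}'$. Each contains both ends of the smaller gap, so they are distinct and contain no further $j_{r-1}$ and no $j_{r+1}$. These gaps exist by the choice of the run. Indeed, the letters $5,6,7,8$ occur before the run. If $j_1$ is $2$ or $3$, it occurs before $g_0$. If $j_1=3$, the letter $1$ occurs before the right end of $g_1$, hence before $g_1$. The same holds at the other end.

Let $n_r$ be the number of letters $j_r$ between $g_r$ and $g_r'$. Then $n_0=L+1$, $n_1=L$ and $n_m\geq1$. For $0<r<m$, adding the loads of the $j_r$-gaps between $g_r$ and $g_r'$ gives
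$$n_{r+1}+(n_{r-1}-2)\leq2(n_r-1).$$
So the sequence $(n_r)$ is concave, and $1\leq n_m\leq L+1-m$. This proves $(*)$.

Record only the letters $2,3,5$ in each member of the run. No member contains $2$ twice, because the word is reduced. Adding letters to these records preserves $(*)$, so we may assume that each record is one of $23,25,35,33,55$. By $(*)$, two adjacent records cannot both lack $2$. In a block of consecutive records containing $5$, two records lacking $3$ would force two adjacent records $35$ between them. So such a block is part of $35,25,35$, or is the single record $55$. By $(*)$, two successive records lacking $5$ must then occur as $23,55,23$. Three records lacking $5$ would give $55,23,55$, which violates $(*)$ for $j_1=3$. Thus the run has at most $3+3+3=9$ members, a contradiction. $\quad\Box$

\section{Truncated Power Series}

In this section we compare the holomorphic solutions with the formal solutions of Xu and Xiao. Let $e_i,f_i,h_i$ be Chevalley generators and $\eta_i$ the operator of $f_i$. For a reduced expression $w=s_{j_1}\cdots s_{j_\ell}$, their solution is
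$$w(1)=\eta_{j_1}^{c_1}\cdots\eta_{j_\ell}^{c_\ell}(1),\qquad c_r=\la s_{j_{r+1}}\cdots s_{j_\ell}(\lmd+\rho),\al_{j_r}^\vee\ra.\eqno(5.1)$$
Hankel's formula suggests replacing $\eta^c$ by $\int e^{y\eta}y^{-c-1}dy$. Define $t(y)$ by $u(t(y))=e^{y_1f_{j_1}}\cdots e^{y_\ell f_{j_\ell}}$. Then (5.1) becomes the integral of
$$\omega_w=e^{x\cdot t(y)}\,y_1^{-c_1-1}\cdots y_\ell^{-c_\ell-1}.\eqno(5.2)$$
We use Hien's theorem [H]: for a flat algebraic connection on a smooth quasi-projective variety, integration is a perfect pairing between de Rham cohomology and rapid decay homology.
\psp

{\bf Theorem 5.1}. {\it Let the ordering be arbitrary and $\lmd$ generic. All nonzero solutions of weight $w\cdot\lmd$, formal or holomorphic, have the same annihilator in $\D$. For each holomorphic solution $z$ of this weight at a general point $x^0$, there is a rapid decay cycle $C$ on $(\C^*)^\ell$ such that}
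$$(\ptl^mz)(x^0)=\int_C(\ptl^m\omega_w)(x^0,y)\,dy\qquad\mbox{\it for all }m\in\N^N.$$

{\it Proof}. The first statement holds because the module $\cP^w$ in (3.4) is simple. Let $V$ be the quotient of $\C[x,y^{\pm1}]\omega_w$ by the images of the $\ptl/\ptl y_r$. It is a direct image of a connection, hence a holonomic $\D$-module. The class of $\omega_w$ is nonzero. Indeed, set $x_k=1$ for simple $\be_k$ and $x_k=0$ otherwise; the integral over a product of Hankel contours is then a nonzero multiple of a product of reciprocal gamma values at the nonintegers $c_r+1$.

From $e_ie^{yf_i}=e^{yf_i}(e_i+yh_i-y^2f_i)$ we get
$$e_i\,e^{x\cdot t(y)}=\sum_{r:\,j_r=i}y_r\Bigl(\lmd(h_i)-y_r\frac{\ptl}{\ptl y_r}-\sum_{k>r}\al_{j_k}(h_i)\,y_k\frac{\ptl}{\ptl y_k}\Bigr)e^{x\cdot t(y)}.$$
After integration by parts in $V$, the bracket becomes $\lmd(h_i)+1-c_r-\sum_{k>r}c_k\al_{j_k}(h_i)$, which is zero by (5.1). In the same way, the class of $\omega_w$ has weight $\lmd-\sum c_r\al_{j_r}=w\cdot\lmd$. So it defines an embedding $\cP^w\to V$, which is injective on the fibres at a general point $x^0$. The solution $z$ is a linear function on the fibre of $\cP^w$. Extend it to the fibre of $V$, which is the top de Rham cohomology of the connection on $(\C^*)^\ell$ generated by $\omega_w(x^0,y)$. Hien's theorem now gives $C$. $\quad\Box$
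\psp

Now take $sl(n,\C)$ with Xu's ordering. A weighted element of ${\cal A}_1$ has the form $f\cdot\prod_ix_{i+1,i}^{a_i}$, where $f$ is a power series in the variables
$$y_{i,j}=x_{i,j}/(x_{j+1,j}\cdots x_{i,i-1})\qquad(i-j\geq2).$$
We say that it {\it converges} if $f$ converges near $0$.
\psp

{\bf Theorem 5.2}. {\it For any $\lmd$ and any $\sgm\in S_n$, the following are equivalent:}

(a) {\it $\sgm(1)$ converges;}

(b) {\it $\sgm(1)$ is a finite sum of monomials;}

(c) {\it $\sgm\cdot\lmd=s_{j_1}\cdots s_{j_k}\cdot\nu$ for some $j_1<\cdots<j_k$, $k\geq0$, and some weight $\nu$ of a singular vector in $M_\lmd$.}

{\it Proof}. Clearly (b) implies (a). Assume (a), and write $z=\sgm(1)$ and $f=\sum_df_d$, graded by $\deg y_{i,j}=i-j-1$. Choose a point $x^0$ with nonzero coordinates, at which neither $\Delta$ nor any nonzero $f_d$ vanishes. For large $|s|$, the function $z_s(x)=z(sx)$ is holomorphic near $x^0$. By (2.10) it satisfies second-order equations that are polynomial in $s$ and have the same principal symbols as the $L_k$. These symbols have no common nonzero root at $x^0$, so near $x^0$ they generate all forms of degree $N+1$. Also $s\,\ptl z_s/\ptl s=\sum_k\theta_kz_s$. Hence the vector $\Phi(s)$ of the derivatives of $z_s$ of order at most $N$ at $x^0$ satisfies $s\Phi'=A(s)\Phi$, with $A$ a polynomial matrix. So $\Phi$ continues along every path in $\C^*$ and has moderate growth at $0$.

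Up to a constant and a power of $s$, we have $z_s(x^0)=\sum_df_d(x^0)s^{-d}$. This series therefore extends holomorphically to $\C^*\cup\{\infty\}$, with at most a pole at $0$. So it is finite, which proves (b).

Let $V_j$ be the span of the monomials whose exponents lie in $\N$, except that the exponents of $x_{i+1,i}$ for $i\geq j$ are arbitrary. Then $V_j$ is a $\g$-submodule of ${\cal A}_1$, the space $V_1$ consists of all finite sums, and $V_n=\C[x]$. We have $\eta_j=x_{j+1,j}+\sum_{l<j}x_{j+1,l}\ptl_{j,l}$, and the sum is locally nilpotent on $V_j$. So every $\eta_j^c$ preserves $V_j$. If $v$ is a singular vector of weight $\nu$ as in (c), it follows that $s_{j_1}\cdots s_{j_k}(v)\in V_1$. A solution in ${\cal A}_1$ is determined up to a scalar by its weight ([Xu], [Xi2]). So (c) implies (b).

Conversely, let $z\in V_j$ be a nonzero weighted solution, with $j<n$. Its exponents of $x_{j+1,j}$ lie in one coset of $\Z$. In this coset there is a largest $c$ with $v=\eta_j^{-c}z\in V_{j+1}$. Let $\mu$ be the weight of $v$. By [Xu, Lemma 2.2],
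$$[e_i,\eta_j^c]=c\,\delta_{i,j}\,\eta_j^{c-1}(1-c+h_j).$$
Hence $e_iv=0$ for $i\neq j$, and $c(1-c+\mu(h_j))\eta_j^{-1}v=-e_jv\in V_{j+1}$. Since $\eta_j^{-1}v\notin V_{j+1}$, we get $e_jv=0$ and $c\in\{0,\mu(h_j)+1\}$. So $v$ is a solution, and $z=v$ or $z=s_j(v)$. Applying this for $j=1,\dots,n-1$ shows that (b) implies (c). $\quad\Box$
\psp

The weights $\nu$ in (c) are those strongly linked to $\lmd$ ([V], [BGG]). For generic $\lmd$ only $\nu=\lmd$ occurs, and we obtain:
\psp

{\bf Corollary 5.3}. {\it For generic $\lmd$, exactly $2^{n-1}$ of the $n!$ series $\sgm(1)$ converge.}

\vspace{0.6cm}
\noindent{\Large\bf References}

\begin{description}
\item[{[BB]}] A. Beilinson and J. Bernstein, Localisation de $\g$-modules, {\it C. R. Acad. Sci. Paris} {\bf 292} (1981), 15--18.

\item[{[BGG]}] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Structure of representations generated by vectors of highest weight, {\it Funct. Anal. Appl.} {\bf 5} (1971), 1--8.

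\item[{[Bo]}] N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.

\item[{[Br]}] J.-L. Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, {\it Ast\'erisque} {\bf 140--141} (1986), 3--134.

\item[{[D]}] P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. {\bf 163}, Springer, 1970.

\item[{[EL]}] B. Elek and J.-H. Lu, Bott-Samelson varieties and Poisson Ore extensions, arXiv:1601.00047.

\item[{[H]}] M. Hien, Periods for flat algebraic connections, {\it Invent. Math.} {\bf 178} (2009), 1--22.

\item[{[HTT]}] R. Hotta, K. Takeuchi and T. Tanisaki, {\it D-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\item[{[IT]}] Y. Ito and K. Takeuchi, On irregularities of Fourier transforms of regular holonomic D-modules, arXiv:1801.07444.

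\item[{[K]}] A. Knutson, Schubert patches degenerate to subword complexes, arXiv:0801.4114.

\item[{[KZ]}] A. Knutson and P. Zinn-Justin, Generic pipe dreams, lower-upper varieties, and Schwartz-MacPherson classes, arXiv:2411.11208.

\item[{[LM]}] J.-H. Lu and M. Matviichuk, Deformations of T-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions, arXiv:2503.05644.

\item[{[MFF]}] F. G. Malikov, B. L. Feigin and D. B. Fuchs, Singular vectors in Verma modules over Kac-Moody algebras, {\it Funktsional. Anal. i Prilozhen.} {\bf 20} (1986), no. 2, 25--37.

\item[{[Mi]}] D. Mili\v{c}i\'c, Algebraic D-modules and representation theory of semisimple Lie groups, {\it Contemp. Math.} {\bf 154} (1993), 133--168.

\item[{[SST]}] M. Saito, B. Sturmfels and N. Takayama, {\it Gr\"obner Deformations of Hypergeometric Differential Equations}, Springer, 2000.

\item[{[So]}] W. Soergel, Kategorie ${\cal O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, {\it J. Amer. Math. Soc.} {\bf 3} (1990), 421--445.

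\item[{[V]}] D.-N. Verma, Structure of certain induced representations of complex semisimple Lie algebras, {\it Bull. Amer. Math. Soc.} {\bf 74} (1968), 160--166.

\item[{[Xi1]}] W. Xiao, Differential equations and singular vectors in Verma modules, arXiv:1503.06385.

\item[{[Xi2]}] W. Xiao, Differential-operator representations of Weyl group and singular vectors in Verma modules, arXiv:1703.01098.

\item[{[Xu]}] X. Xu, Differential-operator representations of $S_n$ and singular vectors in Verma modules, arXiv:0903.4239.
\end{description}

\end{document}
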